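\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\begin{equation}\label}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[GBU and RBC without symmetry]{Quantization of gradient blow-up and recovery\\
of boundary condition without symmetry\\ for the viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Dirichlet problem for $u_t-\Delta u=|\nabla u|^p$, $p>2$, may undergo
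gradient blow-up (GBU) on the boundary, followed by loss and recovery of the boundary condition (RBC).
In one space dimension, Mizoguchi and Souplet showed by intersection-comparison that the rates of GBU and RBC
are $(T-t)^{-k/(p-2)}$ and $(T-t)^k$, with $k$ a positive integer.

We study this quantization in an arbitrary smooth bounded domain of $\R^n$, $n\ge2$, for all $p>2$,
with no symmetry or monotonicity.
At every singular point whose tangential profile at time $T$ is nondegenerate, we prove that the rate is given either
by an integer $k$, with an exact limit constant, or else exceeds all powers.
In the first case we find the space-time profile on both sides of $T$. The parity of $k$
decides whether the boundary condition is lost, and the loss takes place on an asymptotic ellipsoid.
Every $k$ is realized at a single point in every domain, for GBU as well as for RBC.
Nondegeneracy cannot be dropped: in every domain, the ball included, we construct single-point GBU
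for which $k$ is replaced by a non-integer with any given rational fractional part.

The key estimate states that a certain function on the boundary, which encodes both phenomena,
is within $\eps^{1+\delta}$ of a polynomial wherever it is of size $\eps$.
This holds on parabolic cylinders, and also along a moving minimum point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and background}

\subsection{The problem}
Throughout, $p>2$, $n\ge2$ and $\Omega\subset\R^n$ is a bounded domain of class $C^\infty$. We study
\be{main}
\left\{\begin{aligned}
u_t-\Delta u&=|\nabla u|^p&&\text{in }\Omega\times(0,\infty),\\
u&=0&&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\ee
where $u_0\not\equiv0$ belongs to $\mathcal W=\{u_0\in W^{1,\infty}(\Omega);\ u_0\ge0,\ u_0=0\text{ on }\partial\Omega\}$.
The equation comes from stochastic control and from models of growing interfaces.
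For large data the classical solution has a finite existence time $T^*(u_0)$. At that time $u$ stays bounded
while $\nabla u$ becomes unbounded near $\partial\Omega$. This is {\it gradient blow-up} (GBU).

Barles and Da Lio \cite{BDL} proved that the solution has a unique continuation as a global viscosity solution.
It is nonnegative, continuous in $\overline\Omega\times[0,\infty)$, and classical in $\Omega\times(0,\infty)$
(see \cite[Section 3]{PS2}). It may be positive on parts of $\partial\Omega$, subject to the following condition:
\be{visc}
\begin{gathered}
\text{if $\psi$ is smooth and $u-\psi$ has a local maximum at a boundary point where $u>0$,}\\
\text{then $\psi_t-\Delta\psi\le|\nabla\psi|^p$ at that point.}
\end{gathered}
\ee
We use two further known facts. First, continuous viscosity sub- and supersolutions of this generalized
Dirichlet problem remain ordered if they are ordered initially \cite{BDL}. In particular $u_0\mapsto u(\cdot,t)$ is an
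$L^\infty$ contraction. Second, $u$ is the pointwise limit in $\Omega\times(0,\infty)$ of the global classical solutions
obtained by replacing $|\nabla u|^p$ with $\min(|\nabla u|^p,j^{p-2}|\nabla u|^2)$ \cite[Section 3]{PS2}.
Apart from these, our proofs need only standard parabolic theory \cite{Lie}.

\subsection{Known results on GBU behavior}
Every GBU solution obeys $\|\nabla u(t)\|_\infty\ge c(T^*-t)^{-1/(p-2)}$ \cite{CG,GH,PS3}.
In one dimension, Mizoguchi and Souplet \cite{MS2} proved that at each GBU time $T$ the gradient
behaves like a constant times $(T-t)^{-k/(p-2)}$. Here $k$ counts the intersections with the singular steady state
that disappear at time $T$, and every $k\ge1$ occurs. Their argument also applies to radial solutions.

Much less is known without radial symmetry. Attouchi and Souplet \cite{AS} obtained the rate $(T-t)^{-1/(p-2)}$
for solutions that increase in time near the boundary, in convex domains when $p<3$ and in balls and annuli when $p\le3$.
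Single-point GBU was constructed in symmetric planar domains in \cite{LS,Es}.
For $p\le3$, a locally flat boundary and solutions that are monotone on each side of the blow-up point $x_0$,
Porretta and Souplet \cite{PS1} found the final tangential profile
\be{PSprofile}
c|x-x_0|^{-2/(p-2)}\le u_\nu(x,T)\le C|x-x_0|^{-2/(p-2)},\qquad x\in\partial\Omega,
\ee
where $\nu$ is the inward normal. They left the time rate of these solutions open.
The profile in the normal direction was determined in general in \cite{FPS}, by means of a Liouville theorem;
see \cite{ChS} for parabolic Liouville theorems.

\subsection{Known results on post GBU behavior}
GBU may or may not be followed by a {\it loss of boundary condition} (LBC) \cite{PS2,QR}.
Every solution is eventually classical again \cite{PZ}, so LBC is always followed by a {\it recovery of boundary condition} (RBC).
These events can be repeated many times \cite{MS1}. In one dimension the RBC rates are $(T-t)^k$,
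and in both the GBU and RBC cases the parity of $k$ tells what happens just after $T$ \cite{MS2}.
We know of no published result on RBC rates for nonradial solutions.

\subsection{Known results on type II blow-up}
GBU is faster than the self-similar rate, that is, of type II. For the Fujita equation, radial type II solutions were
constructed by Herrero and Vel\'azquez \cite{HV}, and their rates were classified with braid groups in \cite{Ma,Mi}.
Nonradial type II solutions were constructed in \cite{Co,CMR}. The classifications in \cite{Ma,Mi,MS2} all rest on
the zero number, which has no counterpart in several variables.

\section{Main results: rates and space-time profiles in general domains}

\subsection{Main theorems}
We set
\[
\beta=\frac1{p-1},\qquad \alpha=1+\beta,\qquad \gamma=\frac1{1-\beta}>1,\qquad U(y)=\frac{\beta^\beta}{1-\beta}\,y^{1-\beta}.
\]
Thus $U''+(U')^p=0$ and $p(U')^{p-1}=\alpha/y$.
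A point of $\partial\Omega\times(0,\infty)$ is {\it regular} if $\nabla u$ is bounded near it, and {\it singular} otherwise.
Near a regular point, $u$ is classical and vanishes on $\partial\Omega$ (Lemma~\ref{lemreg}), and $u_\nu>0$ by Hopf's lemma.
We encode GBU and LBC in one function on $\partial\Omega\times(0,\infty)$:
\be{deftheta}
\theta=\frac{(u_\nu)^{2-p}}{p-2}\ \text{ at regular points},\qquad \theta=-u\ \text{ at singular points}.
\ee
The solution is classical where $\theta>0$ and has lost its boundary condition where $\theta<0$.
Near a singular point, $\theta$ is continuous and determines $u$ to leading order. Indeed, at distance $y$ above the
boundary point $x$, the tangential gradient is bounded and
\be{normalprofile}
u_y=\Bigl[(p-1)y+\bigl((p-2)\theta_+(x,t)\bigr)^{\gamma}\Bigr]^{-\beta}+O(1)
\ee
(Lemma~\ref{lemtan} and Proposition~\ref{proplayer}). We identify boundary points near $x_0$ with their coordinates in a smooth chart.

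\begin{defn}
A point $(x_0,T)\in\partial\Omega\times(0,\infty)$ is a {\rm nondegenerate transition point} if $\theta(x_0,T)=0$ and
$\theta(x,T)\ge c|x-x_0|^2$ near $x_0$, for some $c>0$.
\end{defn}

In other words, $x_0$ is an isolated singular point at time $T$ and the upper bound in \eqref{PSprofile} holds.
Nothing is assumed at other times, and $T$ need not be the first singular time. For a small closed neighborhood
$\Gamma$ of $x_0$ in $\partial\Omega$, put
\[
\mu(t)=\min_{x\in\Gamma}\theta(x,t).
\]

\begin{thm}\label{thm1}
(i) Let $(x_0,T)$ be a nondegenerate transition point of a solution of \eqref{main}. Then one of the following holds,
where $t\to T$ from either side.
\begin{itemize}
\item[(a)] There exist an integer $k\ge1$, a real number $L\ne0$, a positive definite quadratic form $q$,
and a polynomial curve $X$ of degree at most $k/2$ with $X(T)=x_0$, such that
\be{rate}
\mu(t)=L(T-t)^k+O\bigl(|T-t|^{k+\delta}\bigr),\qquad \delta=\delta(p)>0,
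\ee
and, as $(x,t)\to(x_0,T)$,
\be{profile}
\theta(x,t)=L(T-t)^k+q\bigl(x-X(t)\bigr)+o\bigl(|T-t|^k+|x-X(t)|^2\bigr).
\ee
\item[(b)] $\mu(t)=O(|T-t|^N)$ for every $N$.
\end{itemize}

(ii) Prescribe an integer $k\ge1$, the sign of $L$, and a nonempty open subset of $\partial\Omega$.
There exists $u_0\in\mathcal W$ whose solution has a nondegenerate transition point $(x_0,T)$ of type (a) with this $k$ and
this sign. The point $x_0$ lies in the given subset and is the only singular point at time $T$.
If $L>0$, one can take $T=T^*(u_0)$.
\end{thm}

In terms of $u$, assertion (i) reads as follows.

\begin{cor}\label{cor1}
Assume case (a), and let $V$ be a small neighborhood of $x_0$ in $\Omega$.

(i) On a side of $T$ where $L(T-t)^k>0$, the solution is classical near $x_0$ and
\[
\lim_{t\to T}\,|T-t|^{\frac k{p-2}}\,\sup_V|\nabla u(\cdot,t)|=\bigl((p-2)|L|\bigr)^{-\frac1{p-2}}.
\]

(ii) On a side of $T$ where $L(T-t)^k<0$, we have
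\[
\lim_{t\to T}\,|T-t|^{-k}\max_\Gamma u(\cdot,t)=|L|,
\]
and the set $\{x\in\Gamma;\ u(x,t)>0\}$ lies between two ellipsoids $\{q(x-X(t))<(1\pm o(1))|L||T-t|^k\}$.

(iii) Suppose that $T=T^*(u_0)$ and that $x_0$ is the only singular point at time $T$. Then $T^*$ is continuous at $u_0$
in the $W^{1,\infty}$ norm if and only if $k$ is odd.
\end{cor}

Hence the four one-dimensional types of transition all occur at single points of every domain:
\[
\begin{array}{c|c|c}
&k\text{ odd}&k\text{ even}\\ \hline
L>0&\text{GBU, then LBC}&\text{GBU, then regularization}\\
L<0&\text{RBC, then regularization}&\text{RBC, then LBC (bouncing)}
\end{array}
\]
Our second theorem shows that quantization fails at degenerate points, even in a ball.

\begin{thm}\label{thm2}
Let $\varrho\in(0,1)$ be rational. For every sufficiently large integer $j$ there exists $u_0\in\mathcal W$
such that $T=T^*(u_0)<\infty$, GBU occurs at a single point, and
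\[
\lim_{t\to T_-}(T-t)^{\frac{j+\varrho}{p-2}}\,\|\nabla u(\cdot,t)\|_\infty\in(0,\infty).
\]
\end{thm}

\begin{rem}
(i) Nondegeneracy means that the tangential singularity is as mild as possible. Indeed, by Lemma~\ref{lemquad},
$\theta(x,T)\le C|x-x_0|^2$ at any zero of $\theta(\cdot,T)$ which is a local minimum.
By \eqref{PSprofile}, Theorem~\ref{thm1}(i) applies to the solutions of \eqref{main} covered by \cite{PS1}.

(ii) Two questions are not settled here. In one dimension, case (b) is excluded by \cite{MS2};
for $n\ge2$ we neither exclude it nor construct it. Also, we do not classify degenerate points.
\end{rem}

\subsection{Ideas of proofs of the main theorems}
The solution has a boundary layer of width comparable to $\theta_+^\gamma$. Outside the layer, $u-U(y)$ approximately solves
\be{bessel}
h_t=\Delta_xh+h_{yy}+\frac\alpha y\,h_y,
\ee
with boundary trace close to $-\theta$. This quasi-stationary picture is the one used in \cite[Section 6]{PS1} and,
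in one dimension, in \cite{MS2}. If $\theta$ were smooth, Theorem~\ref{thm1}(i) would follow from Taylor's formula.
But the layer acts on the outer solution through $\theta_+^\gamma$, which behaves like $|x-x_0|^{2\gamma}$ at time $T$.
So $\theta$ cannot be expected to have many derivatives, whereas $k$ is arbitrarily large.

We use the fact that this lack of smoothness travels with the minimum point of $\theta(\cdot,t)$. Suppose that
$|\mu|\le\eps$. In a frame that follows the minimum point, the width of the layer is essentially independent of time,
down to the scale $\eps^\gamma$. We project $u$ onto polynomials in time and make one Newton step.
The error splits into two parts. One is created at the scale $\eps^\gamma$ and decays away from that scale, because $\alpha>1$.
The other is smooth in time, by a maximum principle in thin strips.
Iterating, and improving the frame as we go, we find that $\mu$ differs from a polynomial by much less than $\eps$.
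A function with this property vanishes to integer or infinite order.

For the constructions, barriers show that $\theta$ can be made to follow a small multiple of a prescribed solution of
\eqref{bessel}. A degree argument, in the spirit of \cite{HV,MS2}, then fixes finitely many Taylor coefficients.
The a priori estimate that it requires is the same polynomial approximation.

\section{Auxiliary results: boundary behavior of viscosity solutions}

\subsection{Time and tangential derivatives}
Let $y$ be the distance to $\partial\Omega$. Identify a collar $\{y<\bar y\}$ with $\partial\Omega\times[0,\bar y)$.
Choose finitely many smooth vector fields $V_i$ on $\overline\Omega$ which, in the collar, are independent of $y$,
tangent to $\partial\Omega$, and span its tangent spaces. Let $\psi\ge0$ be smooth, equal to $0$ near $\partial\Omega$ and
to $1$ for $y\ge\bar y/2$. Put
\[
Z=\sum_i(V_iu)^2+\psi^2|\nabla u|^2 .
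\]

\begin{lem}\label{lemtan}
Let $u_0\in\mathcal W\cap C^2(\overline\Omega)$ and $M_0=\|\Delta u_0+|\nabla u_0|^p\|_\infty$. Then, in $\Omega\times(0,\infty)$,
\[
|u_t|\le M_0,\qquad |\nabla u|\le C(n,p)\bigl(\min(y,\sqrt t)^{-\beta}+M_0^{1/p}\bigr),\qquad
Z\le e^{\|u_0\|_\infty}\max\bigl(C(p,\Omega),\sup Z(\cdot,0)\bigr).
\]
\end{lem}

\begin{proof}
The first two bounds are known (cf.\ \cite{Lio,SZ,PS2}). The first follows by comparison with $u_0\pm M_0t$ and
the contraction property. For the second, $w=|\nabla u|^2$ satisfies
\[
w_t-\Delta w-p|\nabla u|^{p-2}\nabla u\cdot\nabla w=-2|D^2u|^2\le-\tfrac1nw^p+\tfrac2nM_0^2 ,
\]
and one applies the usual cut-off argument in a backward cylinder of radius $\frac12\min(y,\sqrt t)$.

For the third bound we use Bernstein's method on a truncated problem. Let $\chi$ be smooth, concave and nondecreasing,
with $\chi(s)=s$ for $s\le1$ and $\chi\le2$. Replace $s^p$ by $F(s)=s^2(j\chi(s/j))^{p-2}$, so that $2F\le sF'\le pF$.
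This nonlinearity lies between the truncations of index $j$ and $2j$ from Section~1.1. So the corresponding classical solutions
converge to $u$, and it suffices to treat them for large $j$.

Write $s=|\nabla u|$ and $\cL=\partial_t-\Delta-s^{-1}F'(s)\nabla u\cdot\nabla$. In the collar, the second order part of
$[\Delta,V_i]$ is purely tangential. Hence
\[
|\cL V_iu|\le C\Bigl(\sum_l|\nabla V_lu|+\psi|D^2u|+s+F\Bigr),\qquad
\cL(\psi^2s^2)\le-\psi^2|D^2u|^2+Cs^2+C\psi sF .
\]
By Young's inequality and $Z\le Cs^2$, we get $\cL Z\le C(s^2+\sqrt ZF)$. Also $\cL u=F-sF'\le-F$.
At an interior maximum of $Ze^u$ we have $\nabla Z=-Z\nabla u$, and so
\[
0\le e^{-u}\cL(Ze^u)=\cL Z+Z(\cL u+s^2)\le C(s^2+\sqrt ZF)-Z(F-s^2).
\]
If $Z$ and $j$ are large, then $F\ge2s^2$ and the right-hand side is negative. Since $Z=0$ on $\partial\Omega$, the bound follows.
\end{proof}

For general $u_0\in\mathcal W$, the lemma applies starting from any time in $(0,T^*)$.

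\subsection{The boundary layer}
From now on $x\in\R^{n-1}$ denotes local coordinates on $\partial\Omega$, and $z=(x,t)$. We write
$Q_r(z_1)=\{|x-x_1|<r,\ |t-t_1|<r^2\}$ and $Q_r=Q_r(0)$.
{\it In degrees of polynomials and in lengths $|m|$ of multi-indices, $t$ now counts twice.}
In the coordinates $(x,y)$ the equation is
\be{local}
u_t=u_{yy}+g^{ij}u_{ij}+B\cdot\nabla u+H(\nabla u),\qquad H(\nabla u)=(u_y^2+g^{ij}u_iu_j)^{p/2},
\ee
where $g^{ij}(x,y)$ and $B(x,y)$ are smooth, $(g^{ij})$ is uniformly elliptic, and $1\le i,j\le n-1$.
By Lemma~\ref{lemtan}, on a box $Q_R(z_0)\times(0,R)$ we have
\be{M}
|u_t|+|\nabla_xu|\le M,\qquad |u_y|\le My^{-\beta}.
\ee
In this subsection, constants (including those implied by $\lesssim$ and $\approx$) depend only on $n,p,R,M$,
the ellipticity constant, and bounds on the derivatives of $g$ and $B$.

\begin{lem}\label{lemreg}
For each $\eta\in(0,1)$ there exist $y_\eta,C_\eta>0$ with the following property. If $z\in Q_{R/2}(z_0)$, $\lambda<y_\eta$ and
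$u_y(z,\lambda)\le(1-\eta)U'(\lambda)$, then $u=0$ on $Q_{2\lambda}(z)\times\{0\}$ and $|\nabla u|\le C_\eta\lambda^{-\beta}$
in $Q_{2\lambda}(z)\times(0,2\lambda)$. If $u_y(z,\lambda)=U'(2\lambda)$, then also $u_y\approx\lambda^{-\beta}$ there.
\end{lem}

\begin{proof}
Take any sequence of solutions, coefficients and points as in the statement, with $\lambda_j\to0$. It suffices to prove the
conclusion along a subsequence, with constants independent of the sequence. Let
\[
v_j(x,y,t)=\lambda_j^{\beta-1}u_j(x_j+\lambda_jx,\lambda_jy,t_j+\lambda_j^2t).
\]
By \eqref{M}, $|\partial_yv_j|\le My^{-\beta}$ and the other first derivatives tend to $0$.
Along a subsequence, $v_j-v_j(0)$ converges locally uniformly on $\{y\ge0\}$, and in $C^1_{loc}$ on $\{y>0\}$, to a solution
$V(y)$ of $V''+|V'|^p=0$. Thus $V'\equiv0$ or $V'=U'(\cdot+b)$ with $b\ge0$. The condition at $y=1$ gives
$0\le V'\le\Lambda=\Lambda(\eta,p)$.

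Fix $z'\in Q_4$. Set $s=y+|x-x'|^2+(t-t')^2$ and $\phi=(\Lambda+2)s-Ks^2$. For $K$ large, depending on $\Lambda$,
$\phi$ is a strict supersolution of the rescaled equation on $\{y\ge0,\ s\le1/K\}$, and $\phi\ge(\Lambda+1)s$ there.
Let $c\ge v_j(z',0)\ge0$ be the maximum of $v_j-\phi$ on this set. For large $j$, uniformly in $z'$, it is not attained on
$\{s=1/K\}$. It cannot be attained at an interior point either. By \eqref{visc}, it is attained at a boundary point where
$v_j=0$. So $c=0$.

It follows that $0\le v_j\le(\Lambda+2)y$ in $Q_4\times[0,4]$. We view the equation as a linear one, with drift $O(1/y)$.
The interior gradient estimate at scale $y$ bounds $\nabla v_j$ in $Q_3\times(0,3)$.
Boundary $L^q$ estimates then give $\nabla v_j\to\nabla V$ uniformly in $Q_2\times[0,2]$.
In the last case of the lemma $V'=U'(\cdot+1)$, which completes the proof.
\end{proof}

In particular, $u$ vanishes on $\partial\Omega$ near any regular point, and
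\be{singlim}
\liminf_{y\to0}u_y(z,y)/U'(y)\ge1\quad\text{at any singular point }z.
\ee
For $\theta\in\R$, define
\[
a(\theta)=U^{-1}(\theta_+)=c(p)\,\theta_+^\gamma,\qquad W(y,\theta)=U\bigl(y+a(\theta)\bigr)-\theta .
\]
Then $-\partial_\theta W=1-(a/(y+a))^\beta\in[0,1]$. Therefore
\be{Wbounds}
|W(y,\theta)-U(y)|\le|\theta|,\qquad |\partial_\theta^jW|\le C_j\theta^{1-j}\quad(\theta>0,\ j\ge1).
\ee
The next result quantifies the ODE behavior in the normal direction found in \cite{FPS,AS}, and extends it past blow-up.

\begin{prop}\label{proplayer}
Let $y_0>0$ be small enough, and let $\cO\subset Q_{R/2}(z_0)$ be a cylinder on which $u_y(\cdot,y_0)>U'(2y_0)$.
For $z\in\cO$ and $0<y\le y_0$, with $\theta=\theta(z)$ and $a=a(\theta)$, we have
\begin{gather}
|u-W(y,\theta)|\lesssim y,\qquad |u_y-U'(y+a)|\lesssim1,\label{S1}\\
|\partial^mu|\le C_m(y+a)^{1-\beta-|m|}\qquad(|m|\ge1),\label{S2}\\
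|\theta(z')|\le2|\theta(z)|+C|z-z'|\qquad(z'\in\cO).\label{S3}
\end{gather}
Moreover, within this class of solutions, $\theta(z)$ is jointly continuous in $z$ and $u$, for the uniform norm on $u$.
\end{prop}

\begin{proof}
Fix $z\in\cO$. Let $\lambda$ be the largest $y<y_0$ with $u_y(z,y)\le U'(2y)$, or $\lambda=0$ if there is none. Put $d=y+\lambda$.
We claim that $u_y\approx|\nabla u|\approx d^{-\beta}$ in a parabolic neighborhood of $(z,y)$ of radius $cd$.
For $y\le\lambda$ this is Lemma~\ref{lemreg}. For $y>\lambda$ it follows from $u_y(z,y)>U'(2y)$, \eqref{M}, and
the interior H\"older estimate for the gradient. Since $H$ is smooth away from $0$, Schauder estimates give
$|\partial^mu|\le C_md^{1-\beta-|m|}$.

Each tangential derivative $u_i$ is bounded by $M$, and vanishes on the part of $\{y=0\}$ in this neighborhood.
It solves a linear equation with drift $O(1/d)$ and source $O(d^{-1-\beta})$. Hence $|\nabla u_i|\lesssim1/d$.
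Now \eqref{local} and \eqref{M} give
\[
u_{yy}+u_y^p=O(1/d),\qquad\text{that is,}\qquad \bigl(\beta u_y^{1-p}\bigr)_y=1+O(d^\beta).
\]
So $\beta u_y^{1-p}=y+a+O(yd^\beta)$ for some $a\approx\lambda$. This gives $u_y=U'(y+a)+O(1)$, and then
\[
u=u(z,0)+U(y+a)-U(a)+O(y).
\]
If $\lambda>0$, then $z$ is regular, $u(z,0)=0$, and $U(a)=(u_\nu)^{2-p}/(p-2)$. If $\lambda=0$, then $z$ is singular and $a=0$.
In both cases $a=a(\theta)$, and \eqref{S1} and \eqref{S2} follow.

Consider two solutions $u,\tilde u$ and two points $z,\tilde z$. Evaluate \eqref{S1} at $y=\max(\lambda,\tilde\lambda)$,
or let $y\to0$ if this is zero. At this height $-\partial_\theta W\ge c$ between $\theta$ and $\tilde\theta$. Therefore
\be{thetacont}
|\theta-\tilde\theta|\le C\sup_y|u(z,y)-\tilde u(\tilde z,y)|+C(a+\tilde a).
\ee
Since $a\lesssim y_0^\beta\theta_+$, the last term is at most $(\theta_++\tilde\theta_+)/4$ for small $y_0$.
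This gives \eqref{S3}, and continuity where $\theta\le0$. Where $\theta>0$, it shows that nearby values satisfy
$\tilde\theta\ge\theta/2$. Continuity of $u_y(\cdot,0)$ then follows from \eqref{S2} by interpolation.
\end{proof}

\section{Auxiliary results: approximation by polynomials}\label{secpoly}

In this section $u$ and $\cO$ are as in Proposition~\ref{proplayer}. For a group of variables $\zeta$, we write
\[
f\in\cP_\zeta+O(E)\quad\text{on a set}
\]
if $|f-P|\le CE$ there, for some polynomial $P$ in $\zeta$ of degree at most $N$. The coefficients of $P$ may depend
arbitrarily on the other variables. The constants $C,N$ in a conclusion, and the required smallness of $r$,
may depend on all constants in the hypotheses. They never depend on the parameters $r,\eps,\lambda,\kappa$ below.
The exponents $\sigma,e,\delta_0,\delta_1$ depend only on $p$.

\subsection{The key estimate}
Fix $K,N,C_0\ge1$ and $\eta>0$. Let $X(t)$ be a polynomial of degree at most $N$ such that
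\be{frame}
|X(t)-X(0)|\le C_0r\quad\text{for }|t|\le r^2 .
\ee
By Markov's inequality $|X^{(j)}|\lesssim r^{1-2j}$ for $j\ge1$, so \eqref{frame} persists at smaller scales. Set
\[
v(x,y,t)=u(X(t)+x,y,t_1+t),\qquad \vartheta(x,t)=\theta(X(t)+x,t_1+t),\qquad (x,t)\in Q_r,
\]
where we assume that these boundary points lie in $\cO$. We treat two cases together:
\[
\text{(I)}\quad\lambda=0,\ \ \zeta=(x,t);\qquad\qquad\text{(II)}\quad0<\lambda\le1,\ \ \zeta=t.
\]
The main hypothesis is
\be{H}
C_0^{-1}\lambda|x|^2-C_0\eps\le\vartheta\le C_0(\lambda|x|^2+\eps)\quad\text{in }Q_r,\qquad\text{where } r^K\le\eps\le r .
\ee

\begin{prop}\label{propkey}
There exists $\delta_0\in(0,1)$ such that, if \eqref{H} holds and $r$ is small, then
\[
\vartheta\in\cP_\zeta+O(\eps^{1+\delta_0})\quad\text{on }Q_{r^{1+\eta}}\cap\{\lambda|x|^2\le\eps\}.
\]
\end{prop}

The proof iterates the following lemma. We put
\[
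\sigma=\tfrac12\min(\beta,1-\beta),\qquad \varphi(x)=\eps+\lambda|x|^2,\qquad A(x)=a(C_0\varphi(x)),\qquad D=y+A(x).
\]
Note that $D$ does not depend on $\zeta$, and that $\eps^\gamma\lesssim A\lesssim r^\gamma$.

\begin{lem}\label{lemstep}
Assume \eqref{H} and $v\in\cP_\zeta+O(\eps)$ on $Q_r\times(0,r)$. If $r$ is small, then
\[
v\in\cP_\zeta+O\bigl(\eps\,(\eps^\gamma/D)^\sigma\bigr)\quad\text{on }Q_{r^{1+\eta}}\times(0,r^{1+\eta}).
\]
\end{lem}

\begin{proof}
We may assume $\eta<\gamma-1$. The function $v$ solves \eqref{local}, with $g,B$ evaluated at $(X(t)+x,y)$ and with $X'(t)$
added to the tangential part of $B$. Keeping the same names for the coefficients, we have
\[
|\partial^mg|\lesssim r^{-|m|},\qquad |\partial^mB|\lesssim r^{-1-|m|},\qquad |B_n|\lesssim1 .
\]

{\bf Step 1.} {\it Projection and linearization.}
By \eqref{H}, we have $y+a(\vartheta)\le D$, and $y+a(\vartheta)\approx D$ for $y\ge\eps^\gamma$.
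By \eqref{S1} and \eqref{Wbounds}, $|v|\lesssim D^{1-\beta}$.
Let $\bar v$ be the $L^2(d\zeta)$ projection of $v$, on $Q_r$, onto polynomials of the degree given in the hypothesis.
This projection is bounded in $L^\infty$ and commutes with derivatives in the other variables.
So $w=v-\bar v$ satisfies $|w|\lesssim\eps$. By \eqref{S2} and Markov's inequality,
\be{barv}
|\partial^{m'}\partial_\zeta^m\bar v|\lesssim D^{1-\beta-|m'|}r^{-|m|}\quad\text{for }y\ge\eps^\gamma .
\ee
Here and below $\partial^{m'}$ is any derivative in $(x,y,t)$.

Let $y_*=\Lambda\eps^\gamma$, with $\Lambda\ge1$ to be fixed, and let $G=Q_{r/2}\times(y_*,r/2)$.
The fourth spatial derivatives of $w$ are $O(D^{-3-\beta})$. Interpolation on cubes of side $cD$ gives
\be{gradw}
|\nabla w|\le CD^{-\beta}\bigl(\eps/D^{1-\beta}\bigr)^{3/4}\le C\Lambda^{-3(1-\beta)/4}D^{-\beta}\quad\text{in }G,
\ee
with $C$ independent of $\Lambda$. Also $\nabla v=U'(y+a(\vartheta))e_n+O(1)$, by \eqref{M} and \eqref{S1}.
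Thus, if $\Lambda$ is large and $r$ is small, the segment from $\nabla\bar v$ to $\nabla v$ is as close as we wish to
$U'(y+a(\vartheta))e_n$, in relative terms. Define
\[
\cL=\partial_t-\partial_{yy}-g^{ij}\partial_{ij}-b\cdot\nabla,\qquad b=B+H'(\nabla\bar v).
\]
Since $p(U')^{p-1}=\alpha/y$, we can fix $\Lambda$ so that $Db_n\ge\alpha-\beta/8$ in $G$ for small $r$.

We have $\cL w=F+\mathcal R$, where
\[
F=\bar v_{yy}+g^{ij}\bar v_{ij}+B\cdot\nabla\bar v+H(\nabla\bar v)-\bar v_t,\qquad
\mathcal R=H(\nabla v)-H(\nabla\bar v)-H'(\nabla\bar v)\cdot\nabla w .
\]
By \eqref{barv} and \eqref{gradw},
\begin{gather}
|\partial^{m'}\partial_\zeta^mb|\lesssim D^{-1-|m'|}r^{-|m|},\qquad
|\partial^{m'}\partial_\zeta^mF|\lesssim D^{-2-|m'|}r^{-|m|},\label{coef}\\
|\mathcal R|\lesssim D^{\beta-1}|\nabla w|^2\lesssim\eps D^{-2}(\eps^\gamma/D)^{(1-\beta)/2}.\label{rem}
\end{gather}

{\bf Step 2.} {\it The rough part of the error.}
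As $r\to0$, the first and second derivatives of $A$ tend to $0$ uniformly. Hence $-D\cL D\ge1+3\beta/4$ and
$|\nabla D|_g^2:=1+g^{ij}A_iA_j=1+o(1)$. From $\cL f(D)=f'(D)\cL D-f''(D)|\nabla D|_g^2$ and $\sigma\le\beta/2$, we obtain
\be{barriers}
\cL D^{-\sigma}\ge cD^{-2-\sigma},\qquad \cL|\log D|\ge cD^{-2}\qquad\text{in }G.
\ee

Next we claim that
\be{bottom}
|v|\lesssim\eps(\eps^\gamma/D)^\beta\quad\text{for }0\le y\le y_* .
\ee
If $\lambda|x|^2\le2C_0^2\eps$, this follows from $D\approx\eps^\gamma$ and $|v|\lesssim D^{1-\beta}$.
Otherwise $\vartheta\approx\varphi>0$. Then $v=0$ at $y=0$ and $|v_y|\lesssim A^{-\beta}\approx D^{-\beta}$, which again gives
\eqref{bottom}. The same bound holds for $\bar v$, and hence for $w$.

Let $w_2$ solve $\cL w_2=\mathcal R$ in $G$. On $\{y=y_*\}$ we impose $w_2=\chi w$, where $0\le\chi\le1$ is a cut-off supported in
$Q_{r/2}$ and equal to $1$ on $Q_{r/4}$. On the rest of the parabolic boundary we impose $w_2=0$.
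By \eqref{rem}--\eqref{bottom} and the maximum principle,
\be{w2}
|w_2|\lesssim\eps(\eps^\gamma/D)^\sigma .
\ee

{\bf Step 3.} {\it The smooth part of the error.}
The function $w_1=w-w_2$ is bounded, solves $\cL w_1=F$, and vanishes on $Q_{r/4}\times\{y_*\}$.
Let $\rho=r^{1+\eta/2}$, so that $y_*+A\le\rho/2$ for small $r$. We claim that for each $m$ there exists $c_m>0$ such that, for all $m'$,
\be{w1}
|\partial^{m'}\partial_\zeta^mw_1|\lesssim D^{-|m'|}\rho^{-|m|}\quad\text{in }Q_{c_mr}\times[y_*,c_mr].
\ee
For $m=0$, this follows from \eqref{coef} and the interior and boundary Schauder estimates at scale $cD$.

Let $m\ne0$ and assume \eqref{w1} for smaller multi-indices. The function $f=\partial_\zeta^mw_1$ vanishes at $y=y_*$.
Differentiating the equation, we get
\be{Lf}
|\partial^{m'}\cL f|\lesssim D^{-2-|m'|}\,r^{-1}\rho^{1-|m|}.
\ee
The case $m=0$ gives $|f|\lesssim\rho^{-|m|}$ for $y\ge\rho$, and the crude bound $|f|\lesssim r^{-K\gamma|m|}$ for $y\ge y_*$.

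Let $S(s)$ be the supremum of $|f|$ on $Q_s\times(y_*,\rho)$. Take $h=cr$, with $c$ any small constant, and $(x',t')\in Q_s$.
In $\{|x-x'|<h,\ 0<t'-t<h^2,\ y_*<y<\rho\}$ we compare $\pm f$ with
\[
C\rho^{-|m|}+S(s+h)\,\frac{|x-x'|^2+t'-t}{h^2}+C\,\frac\rho r\,\bigl(\rho^{-|m|}+S(s+h)\bigr)|\log D| .
\]
Here $D\le2\rho$, so $\cL$ applied to the middle term is at least $-CS(s+h)(\rho/r)D^{-2}$.
By \eqref{barriers} and \eqref{Lf}, the comparison is valid. Since $|\log D|\lesssim|\log r|$, it yields
\[
S(s)\le C\rho^{-|m|}+Cr^{\eta/3}S(s+h).
\]
A bounded number of iterations absorbs the crude bound, and gives $|f|\lesssim\rho^{-|m|}$ on a smaller cylinder.
Then \eqref{Lf} and Schauder estimates at scale $cD$ give \eqref{w1}.

{\bf Step 4.} {\it Conclusion.}
By \eqref{w1}, on $Q_{r^{1+\eta}}$ the function $w_1$ differs from its Taylor polynomial in $\zeta$ of degree $N'$
by $O(r^{\eta N'/2})$. For large $N'$ this is $O(\eps^2)$, which is smaller than the required error because $\gamma\sigma\le1/2$.
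For $y>y_*$ the lemma now follows from $v=\bar v+w_1+w_2$ and \eqref{w2}. For $y\le y_*$ it follows from \eqref{bottom}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propkey}]
Set $e=\sigma\gamma\beta^2/8\le1/16$.

{\bf Step 1.} {\it Consequences of the lemma.} Assume the hypotheses of Lemma~\ref{lemstep}, with a small $\eta'$ in place of $\eta$.
Let $y_1=\eps^{(1+\gamma)/2}$, and recall that $\gamma-1=\beta\gamma$. The lemma gives
\be{good}
v\in\cP_\zeta+O(\eps^{1+2e})\quad\text{where }y\ge y_1\text{ or }\varphi\ge\eps^{1-\beta^2/4}.
\ee
Where $\varphi\le\eps^{1-\beta^2/4}$, we have $y_1+Ay_1^{-\beta}\lesssim\eps^{1+2e}$. By \eqref{S1}, this implies
$\vartheta=U(y_1)-v(\cdot,y_1,\cdot)+O(\eps^{1+2e})$. Thus
\be{goodtheta}
\vartheta\in\cP_\zeta+O(\eps^{1+2e})\quad\text{on }Q_{r^{1+\eta'}}\cap\{\varphi\le\eps^{1-\beta^2/4}\}.
\ee

Suppose in addition that the bounds on $\vartheta$ in \eqref{H} hold with some $\eps'\in[\eps^{1+2e},\eps]$ in place of $\eps$.
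We claim that
\be{next}
v\in\cP_\zeta+O(\eps')\quad\text{on }Q_{r^{1+2\eta'}}\times(0,r^{1+2\eta'}).
\ee
By \eqref{good}, we need only consider $y\le y_1$ and $\varphi\le\eps^{1-\beta^2/4}$. There $v=W(y,\vartheta)+O(\eps')$.
Let $C_1$ be large. If $\lambda|x|^2\le C_1\eps'$, then $v=U(y)+O(\eps')$ by \eqref{Wbounds}.
Otherwise we are in case (II). The polynomial $P(t)$ given by \eqref{goodtheta} at the point $x$ then satisfies
$P\approx\lambda|x|^2$ for all $|t|<r^{2+2\eta'}$. By \eqref{Wbounds} and Markov's inequality,
\[
v=W(y,P(t))+O(\eps'),\qquad |\partial_t^jW(y,P(t))|\lesssim r^{-(2+2\eta')j}.
\]
A Taylor expansion of high order on $|t|<r^{2+4\eta'}$ proves \eqref{next}.

{\bf Step 2.} {\it Iteration.} Let $\eps_i=r^{1+ie}$, and let $I\le K/e$ be the last index with $\eps_I\ge\eps$.
Let $r_0=r$ and $r_{i+1}=r_i^{1+2\eta'}$, where $\eta'$ is so small that $r_{I+1}\ge r^{1+\min(\eta,e)}$.
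Then \eqref{H} holds for $(r_i,\eps_i)$ whenever $i\le I$.

By \eqref{M} and \eqref{frame}, $v\in\cP_\zeta+O(\eps_0)$ on $Q_r\times(0,r)$. Applying \eqref{next} $I$ times, we get
$v\in\cP_\zeta+O(\eps_I)$ at scale $r_I$. We conclude by \eqref{goodtheta}, with $\delta_0=e/2$, since
$\eps_I\le\eps r^{-e}\le\eps^{1-e}$.
\end{proof}

\subsection{Second order expansion at a minimum point}
We pass from one scale to all scales with the following form of Campanato's lemma \cite{Ca}.
It applies to functions of $(x,t)$ or of $t$ alone.

\begin{lem}\label{lemcamp}
Let $\ell>0$ be a non-integer, $0\le r_*<R_1$, and $|f|\le E$ on $Q_{R_1}$. Assume that for each $r\in(r_*,R_1]$, $f$ is within
$Er^\ell$ of a polynomial of degree at most $N$ on $Q_r$. Then there is a single polynomial $P$ of degree less than $\ell$,
with coefficients $O(E)$, such that $|f-P|\le CEr^\ell$ on $Q_r$ for all $r\in(r_*,R_1]$. Here $C=C(n,\ell,N,R_1)$.
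\end{lem}

\begin{proof}
Let $P_j$ be the polynomial at scale $r_j=2^{-j}R_1>r_*$. The coefficients of degree $d$ of $P_j-P_{j+1}$ are $O(Er_j^{\ell-d})$.
For $d>\ell$, summing from $j=0$ shows that those of $P_j$ are $O(Er_j^{\ell-d})$.
For $d<\ell$, they are within $O(Er_j^{\ell-d})$ of their last, or limiting, values. These values define $P$.
\end{proof}

For the constructions we need estimates that are uniform in an amplitude $\kappa\in(0,1]$. So we assume from now on that
\be{T}
|\theta-\kappa h|\lesssim\kappa^{1+c_0}\quad\text{in }\cO,
\ee
for some $c_0>0$ and some function $h$ bounded in $C^4$. For a single solution, \eqref{T} holds with $\kappa=1$ and $h=0$.

\begin{lem}\label{lemquad}
There exists $\delta_1\in(0,\delta_0)$ with the following property. Let $Q_{R_1}(z_1)\subset\cO$, with $R_1\le1$ fixed.
Assume that $x_1$ minimizes $\theta(\cdot,t_1)$ on $\{|x-x_1|<R_1\}$ and that $r_*:=(|\theta(z_1)|/\kappa)^{1/2}<R_1/2$.
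Then there exist a number $b$ and a quadratic form $q_{z_1}$, both of size $O(\kappa)$, such that
\be{quad}
|\theta(x,t)-\theta(z_1)-b(t-t_1)-q_{z_1}(x-x_1)|\lesssim\kappa r^{2+\delta_1}\quad\text{in }Q_r(z_1),\qquad r_*\le r\le R_1 .
\ee
\end{lem}

\begin{proof}
Fix an irrational $d\in(0,\delta_0)$. Suppose that, for some $\ell\in[0,2)\cap d\mathbb Z$,
\be{indl}
|\theta|\lesssim\kappa r^\ell\quad\text{in }Q_r(z_1)\text{ for all }r\in(r_*,R_1].
\ee
This is true for $\ell=0$. By \eqref{S3} we also have $|\theta|\lesssim r$ in these cylinders. For small $r>r_*$, we claim that
$\theta\in\cP_{(x,t)}+O(\kappa r^{\ell+\delta_0})$ on $Q_{r^{1+\eta}}(z_1)$.
If $\kappa\ge r^{4/c_0}$, this is case (I) of Proposition~\ref{propkey}, with $\eps=\min(\kappa r^\ell,r)$.
If $\kappa<r^{4/c_0}$, it follows from \eqref{T} and Taylor's formula for $h$.

Take $\eta$ small. Lemma~\ref{lemcamp} gives a polynomial $P$ of degree less than $\ell+d$ such that
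$|\theta-P|\lesssim\kappa r^{\ell+d}$ in $Q_r(z_1)$ for all $r>r_*$.
If $\ell+d<2$, then $P$ is an affine function of $x$. The bound $|\theta(z_1)|\le\kappa r^2$ and the minimality of $x_1$ force
$|P|\lesssim\kappa r^{\ell+d}$ in $Q_r(z_1)$. So \eqref{indl} holds with $\ell+d$ in place of $\ell$.

After finitely many steps we reach $\ell+d=:2+2\delta_1\in(2,3)$, and $P$ has degree at most $2$.
We have $P(z_1)-\theta(z_1)=O(\kappa r_*^{2+2\delta_1})$. Using minimality at distance $r_*^{1+\delta_1}$ from $x_1$, we get
$|\nabla_xP(z_1)|\lesssim\kappa r_*^{1+\delta_1}$; if $r_*=0$, minimality gives $\nabla_xP(z_1)=0$ directly. This proves \eqref{quad}.
\end{proof}

\subsection{Approximation along the minimum point}
Assume that $Q_{3R_1}(0,T)\subset\cO$. Let $\mu(t)=\min_{|x|\le2R_1}\theta(x,t)$, and let $\xi(t)$ be any minimizer.

\begin{prop}\label{propmin}
Fix $c_1>0$. There exists $R_2>0$ such that the following holds for all $\ell\ge2$, $K\ge1$, $\eta>0$ and small $r$. Assume that
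\[
\kappa\ge r^K,\qquad\text{and}\qquad |\xi(t)|\le R_2,\quad |\mu(t)|\lesssim\kappa r^\ell\quad\text{for }|t-T|\le r^2 .
\]
Assume also that $q:=q_{(\xi(T),T)}$ satisfies $q(x)\ge c_1\kappa|x|^2$. Then:

(i) For $|t-T|\le r^2$ and $|x-\xi(T)|\lesssim r$, we have $|\xi(t)-\xi(T)|\lesssim r$ and
\be{well}
\bigl|\theta(x,t)-\mu(t)-q(x-\xi(t))\bigr|\lesssim r^{\delta_1}\bigl(|\mu(t)|+\kappa|x-\xi(t)|^2\bigr).
\ee

(ii) On $|t-T|\le r^{2+\eta}$, we have
\[
\mu\in\cP_t+O(\kappa r^{\ell+\delta_1}),\qquad \xi\in\cP_t+O\bigl(r^{(\ell+\delta_1)/2}\bigr).
\]
\end{prop}

\begin{proof}
(i) Lemma~\ref{lemquad} applies at each point $(\xi(t),t)$, with $r_*\lesssim r$. Suppose that $s=|\xi(t)-\xi(T)|$ exceeds a large
multiple of $r$. Then \eqref{quad} at $(\xi(T),T)$ gives
\[
0\ge\theta(\xi(t),t)-\theta(\xi(T),t)\ge\kappa(c_1s^2-Cs^{2+\delta_1}),
\]
which is impossible if $R_2$ is small. So $s\lesssim r$. Comparing the expansions at $(\xi(T),T)$ and $(\xi(t),t)$ on a ball of radius
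$Cr$ at time $t$, we find $q_{(\xi(t),t)}-q=O(\kappa r^{\delta_1})$. Now \eqref{well} follows from \eqref{quad} at $(\xi(t),t)$,
used with radius $2\max(|x-\xi(t)|,r_*)$.

(ii) Take $T=0$. Let $\eps_i=\kappa\max(r^{2+i\delta_1},r^\ell)$. We construct scales $r_i\le r$ and polynomials $X_i$ which
satisfy \eqref{frame} at scale $r_i$ and
\be{track}
\kappa|X_i-\xi|^2\lesssim\eps_i\quad\text{for }|t|\le r_i^2 .
\ee
We start with $r_0=r$ and $X_0=\xi(0)$, and set $r_{i+1}=r_i^{2+2\eta'}/r$. Only a bounded number of steps will be made.
So we can choose $\eta'>0$ such that all these scales exceed $r^{1+\min(\eta,\delta_1)/4}$.

Given $X_i$, let $\vartheta(x,t)=\theta(X_i(t)+x,t)$. By \eqref{well} and \eqref{track}, condition \eqref{H} holds at scale $r_i$ with
$\lambda=\kappa$ and $\eps=\eps_i$. Case (II) of Proposition~\ref{propkey} gives
\be{alongframe}
\vartheta\in\cP_t+O(\eps_ir^{\delta_1})\quad\text{on }Q_{r_i^{1+\eta'}}\cap\{\kappa|x|^2\le\eps_i\}.
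\ee
Take $|x|=(\eps_ir^{\delta_1}/\kappa)^{1/2}$, which is admissible in \eqref{alongframe}. With $q(\cdot,\cdot)$ the bilinear form of $q$,
\eqref{well} gives
\[
\vartheta(x,t)-\vartheta(-x,t)=4q\bigl(x,X_i(t)-\xi(t)\bigr)+O(\eps_ir^{\delta_1}).
\]
Let $x$ run through the coordinate directions and invert $q$. We obtain a polynomial $X_{i+1}$ such that
\be{improve}
\kappa|X_{i+1}-\xi|^2\lesssim\eps_ir^{\delta_1}\le\eps_{i+1}\quad\text{for }|t|<r_i^{2+2\eta'} .
\ee
On this interval $X_{i+1}-\xi(0)=O(r)$. So Markov's inequality gives \eqref{frame} at scale $r_{i+1}$, and the induction continues.

Once $\eps_i=\kappa r^\ell$, \eqref{improve} is the assertion on $\xi$. Moreover, \eqref{well} and \eqref{improve} give
$\mu(t)=\theta(X_{i+1}(t),t)+O(\kappa r^{\ell+\delta_1})$. The assertion on $\mu$ follows from \eqref{alongframe} in the frame $X_{i+1}$,
at $x=0$.
\end{proof}

\section{Construction of special solutions}

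\subsection{Initial data and approximate solutions}
Let $\mathcal H$ be the linear span of the products $\Phi(x,t)\Psi(y,t)$, in which each factor is either $1$ or a Gaussian:
\[
\Phi=(s+t)^{-\frac{n-1}2}e^{-\frac{|x-x'|^2}{4(s+t)}},\qquad \Psi=(s'+t)^{-\frac{1+\alpha}2}e^{-\frac{y^2}{4(s'+t)}},
\qquad s,s'>0,\ \ x'\in\R^{n-1}.
\]
These functions solve \eqref{bessel}, are even in $y$, and have bounded derivatives for $t\ge0$.

The functions $s^{-(1+\alpha)/2}$ and $(s+1)^{-j-(1+\alpha)/2}$, $j\ge0$, are linearly independent. So a suitable combination of the
$\Psi(0,\cdot)$ has any prescribed value at $t=0$ and any prescribed finite jet at $t=1$.
The derivatives of a Gaussian are also linearly independent, so a combination of the $\Phi(\cdot,1)$ has any prescribed finite jet at $x=0$.
Taking products and arguing by induction on the power of $1-t$, we see that the traces $h(x,0,t)$, $h\in\mathcal H$, realize every finite
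jet at $(0,1)$.

Let $\kappa>0$ be small, and set
\[
c_0=\min\bigl(1,\tfrac{\gamma-1}2\bigr),\qquad \omega=\kappa^{1+c_0},\qquad R_\kappa=\kappa^{-\gamma-1}.
\]
By scale invariance we may work in the dilated domain $\Omega_\kappa=R_\kappa^2\Omega$.
We fix a chart centered at any given point of $\partial\Omega$, with $g^{ij}(0)=\delta^{ij}$, and dilate it accordingly.
Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
For $h\in\mathcal H$, let $h_\infty(y,t)=\lim_{|x|\to\infty}h$ and
\[
\hat h=h_\infty+\chi(|x|/R_\kappa)\,\chi(y/R_\kappa)\,(h-h_\infty).
\]
Then $\hat h$ is defined in the whole collar of $\Omega_\kappa$ and has bounded derivatives. It satisfies
\be{hhat}
|\hat h_y|\lesssim y,\qquad \hat h_t-\Delta\hat h-\frac\alpha y\hat h_y=O(R_\kappa^{-1}).
\ee

\begin{prop}\label{propapprox}
Let $t_0\in[0,1)$ and $t_1=(1+t_0)/2$. Let $h$ range over a bounded subset of a finite-dimensional subspace of $\mathcal H$,
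with $h(\cdot,0,t_0)\ge c>0$. For small $\kappa$ there is a solution $u$ of \eqref{main} in $\Omega_\kappa$, with smooth data
at time $t_0$ depending continuously on $h$, such that the following holds. Proposition~\ref{proplayer} applies near every point of
$\partial\Omega_\kappa\times[t_1,3/2]$, and
\be{thetaapprox}
|\theta-\kappa\hat h|\lesssim\kappa^{1+c_0}\quad\text{on }\partial\Omega_\kappa\times[t_1,3/2].
\ee
All constants are independent of $\kappa$ and $h$.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it Approximate solution.} Put $\bar\theta(x,t)=\kappa\hat h(x,0,t)$ and
\[
\bar a=\bigl(1-\chi(\bar\theta/\omega)\bigr)a(\bar\theta),\qquad D=y+\bar a,\qquad
\bar u=\chi\Bigl(\frac{4y}{\bar yR_\kappa^2}\Bigr)\bigl[U(D)-\kappa\hat h\bigr].
\]
The function $\bar a$ is smooth, with $\bar a+|\bar a_t|+|\nabla\bar a|\lesssim\kappa^\gamma$ and
$|\nabla^2\bar a|\lesssim\kappa^{\gamma+1}/\omega\le\omega$.
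Let $\cN(v)=v_t-\Delta v-|\nabla v|^p$. We expand $|U'(D)\nabla D-\kappa\nabla\hat h|^p$ to first order in $\kappa$, and use \eqref{hhat},
$|\nabla D|^2=1+|\nabla\bar a|^2$ and $pU'(D)^{p-1}=\alpha/D$. This gives
\be{resid}
|\cN(\bar u)|\lesssim\frac{R_\kappa^{-1}+|\bar a_t|+|\nabla^2\bar a|}{D^{\beta}}+\frac{|\nabla\bar a|^2}{D^{1+\beta}}
+\frac{\kappa(\bar a+|\nabla\bar a|)}D+\frac{\kappa^2}{D^{1-\beta}}+\kappa^2+R_\kappa^{-1}.
\ee
The outer cut-off contributes only $O(R_\kappa^{-1})$. In particular $|\cN(\bar u)|\lesssim\omega(1+D^{-1-\beta})$.

Take $u(\cdot,t_0)=\bar u(\cdot,t_0)$. At $t=t_0$ we have $\bar\theta\approx\kappa$, so $\bar a=a(\bar\theta)\approx\kappa^\gamma$ and
$|\nabla^2\bar a|\lesssim\kappa^\gamma$. The datum is smooth and vanishes on the boundary. It is nonnegative because
$U(y+\bar a)-U(\bar a)\gtrsim\min(y,1)$.

By \eqref{resid}, at $t=t_0$ the functions $\cN(\bar u)$, $\bar u_t$ and $\nabla_x\bar u$ are bounded uniformly in $\kappa$.
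Scaled back to $\Omega$, the datum is uniformly bounded and has $Z\lesssim R_\kappa^{4\beta}$.
So Lemma~\ref{lemtan} gives \eqref{M} in $\Omega_\kappa$, with uniform $R$ and $M$, for $t\ge(t_0+t_1)/2$.

{\bf Step 2.} {\it Barriers.} Let $G_\pm(s)=s\pm K\omega e^{-s}$, and note that $\bar u\ge-C\kappa$. From
\[
\cN(G(\bar u))=G'\cN(\bar u)+\bigl(G'-(G')^p\bigr)|\nabla\bar u|^p-G''|\nabla\bar u|^2
\]
we get, for small $\kappa$,
\[
\pm\cN(G_\pm(\bar u))\ge K\omega e^{-\bar u}\bigl(|\nabla\bar u|^p-|\nabla\bar u|^2\bigr)-C\omega(1+D^{-1-\beta}).
\]
For $D\le1$, $\bar u$ is bounded and $|\nabla\bar u|\approx D^{-\beta}$. So if $K$ is large, the right-hand side is at least
$-K'\omega$ for some $K'$. Thus $u_\pm=G_\pm(\bar u)\pm K'\omega(t-t_0)$ are a supersolution and a subsolution in the interior.

On the boundary, $\bar u=U(\bar a)-\bar\theta\ge-2\omega$, so $u_+\ge0$. At boundary points where $\bar a>0$, we have $\bar u\le0$,
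so $u_-\le0$. At those where $\bar a=0$, $u_-$ has infinite inward slope, so no smooth function touches it from above.
Hence $u_-$ is a viscosity subsolution. By comparison, $|u-\bar u|\lesssim\omega$ for $t_0\le t\le2$.

{\bf Step 3.} {\it Conclusion.} For $y\le1$ we have $u=U(y)+O(\kappa)$. By interior estimates, $u_y(\cdot,y_0)>U'(2y_0)$ for fixed small
$y_0$ and small $\kappa$. So Proposition~\ref{proplayer} applies. Since $\bar u=W(y,\bar\theta)+O(\omega+\kappa y)$, the argument for
\eqref{thetacont} gives $|\theta-\bar\theta|\lesssim\omega+a(\theta)+a(\bar\theta)$. As there, we can absorb $a(\theta)$ and get
$|\theta|\lesssim\kappa$. Then \eqref{thetaapprox} follows from $\kappa^\gamma\le\omega$.
\end{proof}

\subsection{Topological argument}
In the rest of this section cylinders are centered at $(0,1)$, and $\|\cdot\|_r$ is the supremum norm on $Q_r$.
Fix $0<\ell<\ell_1<\ell_2$ with no integer in $[\ell_1,\ell_2]$. Let $\zeta=(x,t)$ or $\zeta=t$, and let $E$ be the space of polynomials
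in $\zeta$ of degree less than $\ell_1$. Let $P_*\in E$ satisfy $\|P_*\|_r\lesssim r^\ell$. Put
\[
r_\kappa=\kappa^{c_0/\ell_2},\qquad \mathcal B=\{P\in E;\ \|P\|_{r_\kappa}\le2r_\kappa^{\ell_1}\}.
\]
Note that $\|P\|_r\lesssim r^{\ell_1}$ for $P\in\mathcal B$ and $r\ge r_\kappa$, and that $\mathcal B$ shrinks to $\{0\}$ as $\kappa\to0$.

\begin{lem}\label{lemtop}
For small $\kappa$, let $P\mapsto F_P$ be a continuous map from $\mathcal B$ to the continuous functions of $\zeta$ on $\overline{Q_{R_1}}$.
Assume the following, with constants independent of $\kappa$ and $P$.
\begin{itemize}
\item[(A)] $\|F_P-P_*-P\|_r\lesssim r^{\ell_2}$ for $r_\kappa\le r\le R_1$.
\item[(B)] If $r\le r_\kappa$ and $\|F_P\|_s\lesssim s^\ell$ for all $s\in[r,R_1]$, then $F_P\in\cP_\zeta+O(r^{\ell_2})$ on $Q_r$.
\end{itemize}
Then, for small $\kappa$, there exists $P\in\mathcal B$ such that $\|F_P-P_*\|_r\le Cr^{\ell_2}$ for all $r\in(0,R_1]$, with $C$
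independent of $\kappa$.
\end{lem}

\begin{proof}
Fix $r_0\in(0,r_\kappa/2)$. Let $\Lambda$ be continuous and strictly increasing on $[r_0,r_\kappa]$, with $\Lambda(r_0)=0$,
$\Lambda(2r_0)=1/2$ and $\Lambda(r_\kappa)=1$. The function
\[
S(r,P)=\max_{r\le s\le r_\kappa}s^{-\ell_1}\|F_P-P_*\|_s
\]
is continuous, and nonincreasing in $r$. If $S(r_\kappa,P)\le1$, let $r(P)$ be the unique root of $S(r,P)=\Lambda(r)$.
Otherwise let $r(P)=r_\kappa$. Then $r(P)$ is continuous. With $\Pi_r$ the $L^2(Q_r)$ projection onto $E$, define
\[
\mathcal F(P)=r^{-\ell_1}\bigl[\Pi_r(F_P-P_*)\bigr]\bigl(rx,1+r^2(t-1)\bigr)\in E,\qquad r=r(P).
\]
For $P\in\partial\mathcal B$, (A) gives $S(r_\kappa,P)>1$, so $r(P)=r_\kappa$. There $\mathcal F$ differs by $O(r_\kappa^{\ell_2-\ell_1})$
from a linear isomorphism of $\mathcal B$ onto $\{\|\cdot\|_1\le2\}$. By degree theory, $\mathcal F(P)=0$ for some $P\in\mathcal B$.

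For this $P$, if $S(r_\kappa,P)>1$, then $\mathcal F(P)=0$ and (A) would give $\|P\|_{r_\kappa}\lesssim r_\kappa^{\ell_2}$.
This would imply $S(r_\kappa,P)<1$, a contradiction. Hence $S(r(P),P)=\Lambda(r(P))\le1$, and so $\|F_P\|_s\lesssim s^\ell$ for all $s\ge r(P)$.

By (A), (B) and Lemma~\ref{lemcamp}, there exists $P'\in E$ with $\|F_P-P_*-P'\|_s\lesssim s^{\ell_2}$ for $s\ge r(P)$.
Since $\mathcal F(P)=0$, we have $\|P'\|_s\lesssim s^{\ell_2}$ at $s=r(P)$. The same holds for all larger $s$, because $\deg P'<\ell_2$. Thus
\[
\|F_P-P_*\|_s\le Cs^{\ell_2}\quad\text{for }r(P)\le s\le R_1,
\]
with $C$ independent of $\kappa$ and $r_0$. Consequently $\Lambda(r(P))\le Cr_\kappa^{\ell_2-\ell_1}<1/2$, that is, $r(P)<2r_0$.
We conclude by letting $r_0\to0$ and using the compactness of $\mathcal B$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm1}(ii) and \ref{thm2}}
We write $\tau=1-t$, and take $R_1$ small compared with $1-t_0$.

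\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
Let $\Phi_*$ be a Gaussian centered at $x=0$, and set $h_P=-\Phi_*(x,t)+\Psi_P(y,t)$.
Here $\Psi_P$ is a combination of the functions $\Psi$, affine in $P$, chosen so that
\[
h_P(0,0,t)=\pm\tau^k+P(t)+O(|\tau|^{k+1}),\qquad h_0(0,0,0)>0 .
\]
For the sign $-$, take $t_0=0$. For the sign $+$, take $t_0$ so close to $1$ that $h_0(0,0,t)>0$ on $[t_0,1)$.
Each function $h_P(\cdot,0,t)$ has a nondegenerate global minimum at $x=0$ and increases with $|x|$.
So Proposition~\ref{propapprox} applies for small $P$, and \eqref{T} holds. We use Lemma~\ref{lemtop} with
\[
\zeta=t,\qquad F_P=\mu/\kappa,\qquad P_*=\pm\tau^k,\qquad \ell=2k,\qquad \ell_1=2k+\delta_1/4,\qquad \ell_2=2k+\delta_1/2 .
\]

Continuity in $P$ follows from the contraction property and Proposition~\ref{proplayer}.
Estimate \eqref{thetaapprox} gives (A), and shows that $\xi(t)\to0$ uniformly as $\kappa\to0$.
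Under the hypothesis of (B), compare \eqref{quad} at $(\xi(1),1)$ with \eqref{thetaapprox}, on a ball of small fixed radius.
This shows that $q_{(\xi(1),1)}(x)\ge c_1\kappa|x|^2$. Then (B) follows from Proposition~\ref{propmin}(ii) at the scale
$s=r^{2/(2+\eta)}$, with $\eta$ small. The condition $\kappa\ge s^K$ holds for a fixed $K$, because $r\le r_\kappa$.

We obtain a solution with
\be{constructed}
\mu(t)=\pm\kappa\tau^k+O\bigl(\kappa|\tau|^{k+\delta_1/4}\bigr).
\ee
Let $x_0=\xi(1)$. Since $\mu(1)=0$, \eqref{quad} gives $\theta(x,1)\ge c\kappa|x-x_0|^2$ in a ball whose radius is independent of $\kappa$.
On the rest of $\partial\Omega_\kappa$, $\theta(\cdot,1)>0$ by \eqref{thetaapprox}.
So $(x_0,1)$ is a nondegenerate transition point, and it is the only singular point at time $1$.
By \eqref{constructed} and Theorem~\ref{thm1}(i), which is proved independently in Section~\ref{secclass}, it is of type (a)
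with the prescribed $k$ and sign. After scaling back to $\Omega$, $x_0$ is as close as we wish to the center of the chart.

For the sign $+$, \eqref{constructed} and \eqref{thetaapprox} give $\theta>0$ on $\partial\Omega_\kappa\times[t_1,1)$.
If we take $u(\cdot,t_1)$ as initial datum, the transition therefore occurs at the first blow-up time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\varrho=i/m$ with positive integers $i,m$. Let $s=i+3m$ and
\[
P_0=(x_1^{2m}-\tau^s)^2+x_1^{4m+2}+x_2^2+\dots+x_{n-1}^2,\qquad P_*=(|x|^2+\tau)^JP_0 .
\]
Let $\tau>0$ and $\eta\in(0,1)$. If $|x_1|\le(1-\eta)\tau^{s/2m}$, the first term of $P_0$ is at least $c_\eta\tau^{2s}$.
Otherwise the second term is at least $(1-\eta)^{4m+2}\tau^{2s+3+\varrho}$. Testing with $x=(\tau^{s/2m},0,\dots,0)$, where $|x|^2=o(\tau)$,
we find
\be{minP}
\min_xP_0\sim\tau^{2s+3+\varrho},\qquad \min_xP_*\sim\tau^{J+2s+3+\varrho}\qquad\text{as }\tau\to0_+ .
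\ee
Put $r^2=|x|^2+|\tau|$ and $N=2J+4s+8$. Then $\deg P_*<N$, and $P_*\ge cr^N$ for $\tau\ge0$ and small $r$. Set
\[
\ell=2J,\qquad \ell_1=N+\tfrac14,\qquad \ell_2=N+\tfrac12,
\]
and assume that $J$ is so large that $\ell_2<(1+\delta_0)\ell$.

Choose $h'\in\mathcal H$ with trace $P_*+O(r^{N+1})$. Let $h''(x,t)\in\mathcal H$ be the solution of the heat equation with
$h''(x,1)=(1-e^{-|x|^2/8N})^N$; it is $O(r^{2N})$. Let $h_*=h'+Kh''$. If $K$ is large and $t_0$ is close to $1$, the trace of $h_*$ on
$\R^{n-1}\times[t_0,1]$ has a positive lower bound outside each neighborhood of $(0,1)$.
Let $h_P\in\mathcal H$ be affine in $P$, with $h_0=h_*$ and with trace $P_*+P+O(r^{N+1})$.

We apply Proposition~\ref{propapprox} to $h_P$, and then Lemma~\ref{lemtop} with $\zeta=(x,t)$ and $F_P=\theta/\kappa$.
Condition (A) follows from \eqref{thetaapprox}. Condition (B) follows from case (I) of Proposition~\ref{propkey}, used at the scale
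$r'=r^{1/(1+\eta)}$ with $\eps=\kappa(r')^\ell$ and $\eta$ small. We obtain a solution such that
\[
\theta=\kappa P_*+O(\kappa r^{N+1/2}),\qquad\text{and hence}\qquad \theta=\kappa P_*\bigl(1+O(r^{1/2})\bigr)\ \text{ for }\tau\ge0,
\]
with constants independent of $\kappa$. Together with \eqref{thetaapprox}, this shows that $\theta>0$ on
$\partial\Omega_\kappa\times[t_1,1]$ except at $(0,1)$. By \eqref{minP}, $\min\theta(\cdot,t)\sim\kappa\tau^{j+\varrho}$, where $j=J+2s+3$.
Finally, by \eqref{S1} and Lemma~\ref{lemtan},
\[
\|\nabla u(\cdot,t)\|_\infty=\bigl((p-2)\min\theta(\cdot,t)\bigr)^{-1/(p-2)}+O(1).
\]
It remains to take $u(\cdot,t_1)$ as initial datum and to scale back to $\Omega$.
\end{proof}

\section{Classification: proof of Theorem~\ref{thm1}(i) and Corollary~\ref{cor1}}\label{secclass}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
{\bf Step 1.} {\it Preliminaries.} Take $x_0=0$ and write $\tau=T-t$. By \eqref{singlim}, Proposition~\ref{proplayer} applies in a
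cylinder $\cO$ centered at $(0,T)$. So the results of Section~\ref{secpoly} hold with $\kappa=1$.
Choose $R_1$ so small that $Q_{3R_1}(0,T)\subset\cO$ and $\theta(x,T)\ge c|x|^2$ for $|x|\le2R_1$.
By continuity of $\theta$, $\xi(t)\to0$ as $t\to T$. In particular $\mu(t)$ does not depend on the choice of $\Gamma$ when $t$ is near $T$.

Lemma~\ref{lemquad} at $(0,T)$, where $r_*=0$, gives
\[
\theta(x,t)=q(x)+O\bigl(|\tau|+|x|^{2+\delta_1}\bigr),\qquad q(x)\ge c|x|^2 .
\]
Hence $|\mu(t)|\lesssim|\tau|$.

{\bf Step 2.} {\it Quantization.} Suppose that
\be{order}
|\mu(t)|\lesssim|\tau|^{\ell/2}
\ee
for some real $\ell\ge2$. Proposition~\ref{propmin}(ii) applies at every small scale, with $\eta$ as small as we like.
Take a non-integer $\ell'\in(\ell+\delta_1/2,\ell+\delta_1)$. By Lemma~\ref{lemcamp}, there is a polynomial $P(\tau)$, containing only
powers $\tau^j$ with $2j<\ell'$, such that
\be{expansion}
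\mu(t)=P(\tau)+O(|\tau|^{\ell'/2}).
\ee
If $P=0$, then \eqref{order} holds with $\ell'$ in place of $\ell$, and we repeat the argument.
Start from $\ell=2$. If $P=0$ at every step, we are in case (b).

Otherwise, at some step $P$ has a lowest term $L\tau^k$, with $L\ne0$ and $k\ge1$ an integer.
Then \eqref{order} holds with $\ell=2k$. Using \eqref{expansion} for this $\ell$, we obtain \eqref{rate} with $\delta=\delta_1/4$.

{\bf Step 3.} {\it Space-time profile.} Apply Proposition~\ref{propmin}(ii) with $\ell=2k$, and Lemma~\ref{lemcamp}, to the function $\xi$.
We get a polynomial $X$, containing only powers $\tau^j$ with $2j\le k$, such that
\[
\xi(t)=X(t)+O\bigl(|\tau|^{k/2+\delta_1/8}\bigr).
\]
In particular $X(T)=0$. Next, \eqref{well} with $\ell=2$ and $r^2=|x|^2+|\tau|$ gives
\[
\theta(x,t)=\mu(t)+q(x-\xi(t))+o\bigl(|\mu(t)|+|x-\xi(t)|^2\bigr).
\]
These two formulas and \eqref{rate} imply \eqref{profile}.
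\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Assertion (i) follows from \eqref{rate}, \eqref{M} and \eqref{S1}, since $U'(a(\theta))=((p-2)\theta)^{-1/(p-2)}$ for $\theta>0$.
Assertion (ii) follows from \eqref{rate} and \eqref{profile}, since $u=\max(-\theta,0)$ on the boundary.

We turn to (iii). The function $T^*$ is lower semicontinuous, by continuous dependence for classical solutions.
If $k$ is odd, LBC occurs at all times slightly larger than $T$. LBC at a given time persists under small perturbations of $u_0$,
by the contraction property. So $T^*$ is continuous at $u_0$.

If $k$ is even, then $\theta\ge0$ on $\partial\Omega\times(0,T+\eta]$ for some $\eta>0$. By \eqref{S1} and \eqref{Wbounds},
$u\le U(y)+O(y)$ along the normal at each point of this set. For $\lambda\in(0,1)$, the function $\lambda u$ is a supersolution, so it lies above
the solution with datum $\lambda u_0$. By \eqref{singlim}, the latter has no singular point up to time $T+\eta$.
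Thus $T^*(\lambda u_0)>T+\eta$ for every $\lambda\in(0,1)$, and $T^*$ is discontinuous at $u_0$.
\end{proof}

\end{document}
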